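\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{\bm U}\newcommand{\W}{\bm W}\newcommand{\B}{\bm B}
\newcommand{\F}{\bm F}\newcommand{\V}{\bm V}\newcommand{\Y}{\bm Y}
\newcommand{\Z}{\bm Z}\newcommand{\Rr}{\bm R}\newcommand{\vv}{\bm v}
\newcommand{\nn}{\bm n}\newcommand{\mm}{\bm m}\newcommand{\uu}{\bm u}
\newcommand{\ww}{\bm w}\newcommand{\bb}{\bm b}\newcommand{\xx}{\bm x}
\newcommand{\bt}{\bm\beta}\newcommand{\G}{\mathcal G}\newcommand{\Kc}{\mathcal K}
\newcommand{\Pp}{\mathbb P}\newcommand{\Vh}{\mathbb V_h}
\newcommand{\Hr}{\mathcal H}\newcommand{\Qr}{\mathcal Q}
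\newcommand{\av}[1]{\langle#1\rangle}

\title[Conservative entropy-stable schemes for MHD]
{Conservation and Fully Discrete Entropy Stability for Compressible MHD on Unstructured Meshes: A Solenoidal Weak-to-Strong Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Entropy-stable and positivity-preserving schemes for multidimensional ideal magnetohydrodynamics (MHD) usually rely on the Godunov--Powell source term, at the price of conservation. We show that this loss is avoidable. On periodic tetrahedral meshes, we construct discontinuous Galerkin schemes of arbitrary order that conserve all variables, have an exactly divergence-free magnetic field, keep density and pressure positive, and satisfy fully discrete cell entropy inequalities for any finite family of Harten entropies. The CFL condition involves only wave speeds.

The construction follows the weak-to-strong lifting of Cao, Wu and Yuan by a linear solenoidal projection that turns the discarded magnetic energy into heat. This transfer has an exact flux form on every cell. We prove that the lifting retains the one-step order of accuracy, including at critical points. For numerical solutions with values in a compact set of admissible states, we prove a Lax--Wendroff theorem and convergence to classical solutions. A second, piecewise constant scheme has the same four properties for all Harten entropies, with a bounded stencil and no linear solve.
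\end{abstract}

\maketitle

\section{Introduction}

In three space dimensions, the equations of ideal compressible MHD are
\begin{equation}\label{eq:mhd}
\partial_t\U+\nabla\cdot\F(\U)=\bm0,\qquad \nabla\cdot\B=0,\qquad \U=(\rho,\mm,\B,E).
\end{equation}
Here $\rho$ is the density, $\mm=\rho\vv$ the momentum, $\B$ the magnetic field and $E$ the total energy. The internal energy density and the pressure are
\[
\varepsilon(\U)=E-\frac{|\mm|^2}{2\rho}-\frac{|\B|^2}{2},\qquad p=(\gamma-1)\varepsilon,\qquad\gamma>1 .
\]
For $\nn\in\mathbb R^3$, write $v_{\nn}=\vv\cdot\nn$ and $B_{\nn}=\B\cdot\nn$. The flux in the direction $\nn$ is $\F_{\nn}=\F^{\rm h}_{\nn}+\F^{\rm m}_{\nn}$, with hydrodynamic and magnetic parts
\begin{equation}\label{eq:split}
\F^{\rm h}_{\nn}=\begin{pmatrix}\rho v_{\nn}\\ v_{\nn}\mm+p\nn\\ \bm0\\ v_{\nn}(\frac12\rho|\vv|^2+\gamma\varepsilon)\end{pmatrix},\qquad
\F^{\rm m}_{\nn}=\begin{pmatrix}0\\ \frac12|\B|^2\nn-B_{\nn}\B\\ v_{\nn}\B-B_{\nn}\vv\\ v_{\nn}|\B|^2-B_{\nn}\,\vv\cdot\B\end{pmatrix}.
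\end{equation}
The admissible states form the convex set $\G=\{\rho>0,\ \varepsilon>0\}$. With $s=\log p-\gamma\log\rho$, a \emph{Harten entropy pair} \cite{HLLM} is
\[
\eta=-\rho f(s),\qquad q_{\nn}=\eta v_{\nn},\qquad f\in C^\infty(\mathbb R),\quad f'>0,\quad f'-\gamma f''>0 .
\]
By \cite[Appendix~A]{CWY}, the Hessian of $\eta$ is positive definite on $\G$, and $\V=\nabla\eta$ satisfies
\begin{equation}\label{eq:compat}
Dq_{\nn}=\V^\top D\F_{\nn}+\phi\,DB_{\nn},\qquad \phi=\frac{\rho f'(s)}{\varepsilon}\,\vv\cdot\B .
\end{equation}

A numerical method for \eqref{eq:mhd} should have four properties:
\begin{itemize}[leftmargin=3em]
\item[(C)] conservation of all components of $\U$ in flux form;
\item[(D)] an exactly divergence-free magnetic field;
\item[(P)] positive density and pressure;
\item[(E)] fully discrete cell entropy inequalities.
\end{itemize}
The last term in \eqref{eq:compat} couples these requirements, since a divergence error produces entropy of either sign. The usual remedy is the Godunov--Powell source \cite{Godunov,Powell}. It cancels this term but destroys (C), and it can give wrong jump conditions \cite{Toth}. The resulting conflict between entropy stability and conservation was recorded as an unresolved difficulty in \cite{CK,LSZ}.

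Property (D) can be enforced by projection \cite{BB,CLS} or by constrained transport \cite{EH,BS}. Neither procedure by itself gives (P) or (E), because the field is changed without regard to the thermal energy. Wu \cite{Wu18} showed that positivity of conservative schemes depends on a discrete divergence condition, which the first-order Lax--Friedrichs scheme preserves on Cartesian grids. On general meshes, Wu and Shu \cite{WS19} obtained (P) at high order with the Godunov--Powell source. Positive divergence-free schemes on Cartesian grids were developed in \cite{PW,YCW}.

For entropy stability, Liu, Guo, Jiang and Zhang \cite{LGJZ} combined (C) and (D) with a semidiscrete inequality for one entropy on structured meshes. Dao, Nazarov and Tomas \cite{DNT} obtained positivity, energy conservation and entropy control on general meshes by a second-order splitting. Their magnetic step is nonlinearly implicit and uses the Lorentz force in nondivergence form. For conservation laws without a divergence constraint, fully discrete inequalities at high order have recently been obtained by scaling each cell polynomial toward its average \cite{EPO,LGJS,LJZ,Sun}, in the manner of Zhang and Shu \cite{ZS}. Cao, Wu and Yuan \cite{CWY} brought this weak-to-strong (W2S) lifting to MHD and obtained (P) and (E) at arbitrary order. Their schemes retain the Godunov--Powell source, and their field is divergence-free only inside cells. They do not address conservation or convergence.

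Two obstacles stand in the way of a conservative version. First, cellwise scaling breaks the continuity of the normal field, and restoring it changes the magnetic energy of a cell at first order in the correction. Second, on an unstructured mesh the usual numerical viscosity does not preserve the constraint. To our knowledge, the following question has been open even for piecewise constant approximations:
\begin{center}
\emph{Can one scheme satisfy {\rm(C), (D), (P)} and {\rm(E)} on unstructured meshes,\\ and can it do so at arbitrary order?}
\end{center}
We answer both parts affirmatively. The contributions are as follows.
\begin{itemize}[leftmargin=2em,itemsep=.4em]
\item We complete the W2S lifting by a solenoidal projection with heating. The resulting schemes satisfy (C), (D), (P) and (E) for every polynomial degree (Theorem~\ref{thm:main}).
\item We prove that the lifting has the one-step accuracy of the unlimited scheme, with no nondegeneracy assumption on the solution (Theorem~\ref{thm:acc}).
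\item We prove that bounded numerical solutions are consistent with \eqref{eq:mhd}. Their strong limits are entropy solutions, and they converge to a classical solution as long as one exists (Theorem~\ref{thm:conv}).
\item We construct an explicit piecewise constant scheme with a bounded stencil that satisfies (C), (D), (P), and (E) for all Harten entropies (Theorem~\ref{thm:local}).
\end{itemize}

The entropy budgets, the lifting and its use with multistep methods come from \cite{EPO,CWY}. The affine functional \eqref{eq:Phi} is due to Wu \cite{Wu18}, and splittings like \eqref{eq:split} appear in \cite{FMR,DNT}. The hybridized projection goes back to \cite{CLS}, and the flux it produces has the form used in entropy-consistent divergence cleaning \cite{Derigs}. Interpolation after mollification is a standard finite element device \cite{CW}. The new points are the cellwise energy balances in Lemmas~\ref{lem:proj} and~\ref{lem:mix} and their consequences.

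The results have three limitations. The domain is periodic. The high-order scheme solves one global linear system per step. High order is proved for one step, and the global rate in Theorem~\ref{thm:conv} is low and conditional on bounds.

Section~\ref{sec:weak} establishes weak entropy stability, and Section~\ref{sec:lift} constructs the conservative lifting. Section~\ref{sec:conv} treats convergence. Section~\ref{sec:local} presents the scheme with bounded stencil, and Section~\ref{sec:end} concludes.

Throughout, $\av{\cdot}_K$ and $\av{\cdot}_e$ are means over a cell $K$ and a face $e$, a bar denotes the cellwise mean, and $\|\cdot\|$ is the $L^2$ norm in space. Since $\eta$ depends only on $(\rho,\varepsilon)$ and decreases in $\varepsilon$, we have the comparison principle
\begin{equation}\label{eq:heat}
\U\in\G,\quad\rho(\U')=\rho(\U),\quad\varepsilon(\U')\ge\varepsilon(\U)
\quad\Longrightarrow\quad \U'\in\G,\quad\eta(\U')\le\eta(\U).
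\end{equation}

\section{Weak multi-entropy stability for solenoidal data}\label{sec:weak}

\subsection{Spaces and quadrature}
Let $\Omega$ be a flat three-dimensional torus with a conforming tetrahedral mesh. Each cell has diameter at most $h$ and contains a ball of radius $\varrho h$, with $\varrho>0$ fixed. Constants $c,C>0$ are independent of $h$. Fix a degree $k\ge0$ and set
\[
\Vh=\{\bb:\ \bb|_K\in[\Pp^k]^3\text{ for all }K,\quad\nabla\cdot\bb=0\text{ in }\mathcal D'(\Omega)\}.
\]
We use the Raviart--Thomas interpolant $I_h$ of degree $k$ \cite{BBF}. It is defined cell by cell, reproduces $[\Pp^k]^3$, is bounded in the maximum norm, and maps divergence-free fields into $\Vh$. Moreover, $\|\bb-I_h\bb\|\le Ch^j\|\bb\|_{H^j}$ for $1\le j\le k+1$.

On every face we use one fixed symmetric rule with positive weights that is exact on $\Pp^{2k}$. For a cell $K$, this gives nodes $\xx_\nu$, weights $c_\nu$ with sum $|\partial K|$, and outward unit normals $\nn_\nu$. We also fix a cell rule
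\[
\av{P}_K=\sum_a\omega_aP(\xx_a)\quad(P\in\Pp^{2k}),\qquad\omega_a>0,
\]
whose nodes include the $\xx_\nu$. Such a rule exists. Indeed, on the reference cell, the mean minus a small multiple of the face rules is nonnegative on nonnegative polynomials in $\Pp^{2k}$. By separation, it is a finite positive combination of point values.

\begin{definition}
A \emph{discrete state} has $\rho,\mm,\B$ of degree $k$ and $E$ of degree $2k$ on each cell. It is \emph{admissible} if $\B\in\Vh$ and all its nodal values lie in $\G$. Its cell entropy is $\mathcal S_K(\U)=\sum_a\omega_a\eta(\U(\xx_a))$.
\end{definition}

Let $\U^-_\nu$ and $\U^+_\nu$ be the interior and exterior traces. For an admissible state,
\begin{equation}\label{eq:gauss}
\sum_\nu c_\nu\nn_\nu=\bm0,\qquad \B_\nu^-\cdot\nn_\nu=\B_\nu^+\cdot\nn_\nu,\qquad\sum_\nu c_\nu\B^\pm_\nu\cdot\nn_\nu=0 .
\end{equation}

\subsection{The candidate update and its entropy budget}
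We use the Lax--Friedrichs fluxes
\begin{equation}\label{eq:LF}
\widehat\F=\frac{\F_{\nn}(\U^-)+\F_{\nn}(\U^+)}2-\frac\alpha2(\U^+-\U^-),\qquad
\widehat q=\frac{q_{\nn}(\U^-)+q_{\nn}(\U^+)}2-\frac\alpha2(\eta^+-\eta^-).
\end{equation}
In time we use an explicit strong-stability-preserving multistep method with step $\tau$ and coefficients $a_\ell,b_\ell\ge0$, $0\le\ell<N$. We require $\sum a_\ell=1$, and $b_\ell=0$ whenever $a_\ell=0$. Such methods exist for every order \cite{NK}.

Given admissible states $\U^{n-\ell}$, the candidate $\U^\star\in[\Pp^k(K)]^8$ is defined by
\begin{multline}\label{eq:cand}
\av{\U^\star P}_K=\sum_\ell a_\ell\av{\U^{n-\ell}P}_K\\
+\tau\sum_\ell b_\ell\Big[\sum_a\omega_a\F_{\nabla P(\xx_a)}(\U^{n-\ell}(\xx_a))-\frac1{|K|}\sum_\nu c_\nu\widehat\F^{\,n-\ell}_\nu P(\xx_\nu)\Big]
\end{multline}
for all $P\in\Pp^k$. No source term is present. The cell average of the candidate and the entropy budget are
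\begin{align}
\W_K&=\sum_\ell a_\ell\av{\U^{n-\ell}}_K-\frac\tau{|K|}\sum_{\ell,\nu}b_\ell c_\nu\widehat\F^{\,n-\ell}_\nu,\label{eq:W}\\
\mathcal B_K&=\sum_\ell a_\ell\mathcal S_K(\U^{n-\ell})-\frac\tau{|K|}\sum_{\ell,\nu}b_\ell c_\nu\widehat q^{\,n-\ell}_\nu .\label{eq:budget}
\end{align}
The \emph{stencil states} of $K$ are the nodal values in $K$ at levels with $a_\ell>0$, and the exterior traces at levels with $b_\ell>0$.

\subsection{A multistate inequality}
The weak stability needed here is a variant for solenoidal data of that in \cite{CWY}. We include a proof, since we need a quantitative gap and uniform wave speeds.

For $\U\in\G$, let $\ww(\U)=(\rho,\mm,\bm0,E-\frac12|\B|^2)$. This state has the same entropy pairs as $\U$, and $\F(\ww(\U))=\F^{\rm h}(\U)$ is the Euler flux.

We recall the two-point inequality for the Euler equations \cite{HLL,GP,EPO}. Let $\ww_L,\ww_R\in\G$ have no magnetic field, and let $\sigma$ exceed all wave speeds of their Riemann problem in a unit direction $\nn$. Averaging the Riemann solution gives, for $0\le t\le1/(2\sigma)$ and every Harten pair,
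\begin{equation}\label{eq:riemann}
\begin{gathered}
\ww:=\tfrac12(\ww_L+\ww_R)-t[\F_{\nn}(\ww_R)-\F_{\nn}(\ww_L)]\in\G,\\
\eta(\ww)\le\tfrac12[\eta(\ww_L)+\eta(\ww_R)]-t[q_{\nn}(\ww_R)-q_{\nn}(\ww_L)].
\end{gathered}
\end{equation}
For a finite set of states $\U_i\in\G$, let $\sigma$ be such a bound for all pairs $\ww(\U_i),\ww(\U_j)$ and all directions. It can be taken uniform on compact subsets of $\G$. Define
\[
\mathfrak s(\{\U_i\})=6\max\{\sigma,\ \bar v+\bar c\},\qquad\bar v=\max_i|\vv_i|,\qquad\bar c=\max_i|\B_i|/\sqrt{\rho_i}.
\]

For fixed $\vv_*,\B_*\in\mathbb R^3$, write $\vv'=\vv-\vv_*$ and $\B'=\B-\B_*$. The functional
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_*(\U)&=E-\mm\cdot\vv_*+\tfrac12\rho|\vv_*|^2-\B\cdot\B_*+\tfrac12|\B_*|^2\\
&=\varepsilon(\U)+\tfrac12\rho|\vv'|^2+\tfrac12|\B'|^2
\end{aligned}
\end{equation}
is affine in $\U$. Substituting \eqref{eq:split} gives
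\begin{equation}\label{eq:magid}
\begin{gathered}
D\Phi_*[\F^{\rm m}_{\nn}(\U)]=-\tfrac12|\B_*|^2\,\vv_*\cdot\nn+(\vv_*\cdot\B_*)B_{\nn}+\mathcal R_{\nn}(\U),\\
\mathcal R_{\nn}=(v'_{\nn}\B-B_{\nn}\vv')\cdot\B'+\tfrac12(\vv_*\cdot\nn)|\B'|^2 .
\end{gathered}
\end{equation}
Since $v'_{\nn}\B-B_{\nn}\vv'=\nn\times(\B\times\vv')$, we have
\begin{equation}\label{eq:Rbound}
|\mathcal R_{\nn}|\le|\nn|\big(|\B||\vv'||\B'|+\tfrac12|\vv_*||\B'|^2\big).
\end{equation}

\begin{lemma}[Multistate inequality]\label{lem:multi}
Let $\U_i\in\G$, $\bt_i\in\mathbb R^3$ and $\omega_i>0$ satisfy
\[
\sum_i\omega_i=1,\quad\sum_i\bt_i=\bm0,\quad\sum_i\bt_i\cdot\B_i=0,\quad\alpha|\bt_i|\le\omega_i,\quad\alpha\ge\mathfrak s(\{\U_i\}).
\]
Put $\Y=\sum_i\omega_i\U_i$ and $\W=\Y-\sum_i\F_{\bt_i}(\U_i)$. Then $\W\in\G$, and for every Harten pair
\[
\eta(\W)\le\sum_i\big[\omega_i\eta(\U_i)-q_{\bt_i}(\U_i)\big]-\tfrac13J,\qquad J:=\sum_i\omega_i\eta(\U_i)-\eta(\Y).
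\]
\end{lemma}

\begin{proof}
Write $\W=\frac13(\Y+\W^{\rm h}+\W^{\rm m})$, where
\[
\W^{\rm h}=\Y-3\sum_i\F^{\rm h}_{\bt_i}(\U_i),\qquad \W^{\rm m}=\Y-3\sum_i\F^{\rm m}_{\bt_i}(\U_i).
\]

\emph{Hydrodynamic part.} Let $\ww_i=\ww(\U_i)$. Because $\sum\bt_i=\bm0$,
\[
\ww:=\sum_i[\omega_i\ww_i-3\F_{\bt_i}(\ww_i)]
=\sum_{i,j}\omega_i\omega_j\Big[\frac{\ww_i+\ww_j}2-\frac3{\omega_i}\big(\F_{\bt_i}(\ww_i)-\F_{\bt_i}(\ww_j)\big)\Big].
\]
Since $3|\bt_i|/\omega_i\le1/(2\sigma)$, inequality \eqref{eq:riemann} applies to each bracket. The states $\W^{\rm h}$ and $\ww$ have the same density and momentum, and
\[
\varepsilon(\W^{\rm h})-\varepsilon(\ww)=\tfrac12\sum_i\omega_i|\B_i|^2-\tfrac12\Big|\sum_i\omega_i\B_i\Big|^2\ge0 .
\]
By convexity and \eqref{eq:heat}, $\W^{\rm h}\in\G$ and $\eta(\W^{\rm h})\le\sum_i[\omega_i\eta(\U_i)-3q_{\bt_i}(\U_i)]$.

\emph{Magnetic part.} The density of $\W^{\rm m}$ is $\sum\omega_i\rho_i$. Let $\vv_*,\B_*$ be its velocity and field. The momentum component of $\F^{\rm m}_{\nn}$ has length $\frac12|\nn||\B|^2$, so
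\[
|\vv_*|\le\bar v+\frac{3\bar c^2}{2\alpha}\le\bar v+\bar c .
\]
The first two terms of \eqref{eq:magid} vanish after summation over $i$. Hence
\[
\varepsilon(\W^{\rm m})=\Phi_*(\W^{\rm m})=\sum_i\Big[\omega_i\varepsilon_i+\frac{\omega_i}2\big(\rho_i|\vv_i'|^2+|\B_i'|^2\big)-3\mathcal R_{\bt_i}(\U_i)\Big].
\]
By \eqref{eq:Rbound}, $|\mathcal R_{\bt_i}(\U_i)|\le\frac12|\bt_i|(\bar v+2\bar c)(\rho_i|\vv_i'|^2+|\B_i'|^2)$. Since $\alpha\ge3(\bar v+2\bar c)$, it follows that $\varepsilon(\W^{\rm m})\ge\sum\omega_i\varepsilon_i$. Comparing $\W^{\rm m}$ with $\sum\omega_i(\rho_i,\bm0,\bm0,\varepsilon_i)$ by \eqref{eq:heat}, we obtain $\W^{\rm m}\in\G$ and $\eta(\W^{\rm m})\le\sum\omega_i\eta(\U_i)$.

Convexity of $\G$ and $\eta$, applied to the three parts of $\W$, completes the proof.
\end{proof}

We impose, in every cell, the conditions
\begin{equation}\label{eq:cfl}
\alpha\ge\mathfrak s(\text{stencil states of }K),\qquad \alpha\tau\,b_\ell c_\nu\le a_\ell|K|\omega_\nu\quad\text{for all }\ell,\nu .
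\end{equation}
The second one holds if $\alpha\tau\le c\,h\min_{b_\ell>0}a_\ell/b_\ell$, where $c$ depends only on $\varrho$ and $k$. Neither depends on the entropy.

\begin{proposition}[Weak stability]\label{prop:weak}
Under \eqref{eq:cfl}, $\W_K\in\G$, and $\Delta_K:=\mathcal B_K-\eta(\W_K)\ge0$ for every Harten pair.
\end{proposition}

\begin{proof}
Set $\gamma_{\ell\nu}=\tau b_\ell c_\nu/(2|K|)$. We assign a pair $(\omega_i,\bt_i)$ to each stencil state of level $n-\ell$:
\begin{equation}\label{eq:weights}
\begin{array}{ll}
(a_\ell\omega_a,\ \bm0)&\text{at a cell node other than the }\xx_\nu,\\
(a_\ell\omega_\nu-\alpha\gamma_{\ell\nu},\ \gamma_{\ell\nu}\nn_\nu)&\text{for }\U_\nu^-,\\
(\alpha\gamma_{\ell\nu},\ \gamma_{\ell\nu}\nn_\nu)&\text{for }\U_\nu^+ .
\end{array}
\end{equation}
By \eqref{eq:gauss} and \eqref{eq:cfl}, Lemma~\ref{lem:multi} applies. Its state $\W$ is \eqref{eq:W}, and the sum in its entropy bound is \eqref{eq:budget}. Hence $\Delta_K\ge J/3\ge0$.
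\end{proof}

\section{Conservative weak-to-strong lifting}\label{sec:lift}

Fix Harten pairs indexed by $r=1,\dots,M$, and a number $\delta\in(0,1)$.

\subsection{Scaling toward the cell average}
Set
\[
\mathcal D_{K,r}=\Delta_{K,r}\min\{1,\Delta_{K,r}\}^k,\qquad \U^\theta=\W_K+\theta(\U^\star-\W_K).
\]
Let $\theta_K$ be the largest $\theta\in[0,1]$ such that $\rho\ge\delta\rho(\W_K)$ and $\varepsilon\ge\delta\varepsilon(\W_K)$ at all nodal values of $\U^\theta$, and
\begin{equation}\label{eq:scale}
\mathcal S_{K,r}(\U^\theta)\le\mathcal B_{K,r}-\mathcal D_{K,r},\qquad1\le r\le M .
\end{equation}
These constraints are closed and convex. They hold at $\theta=0$, because $0\le\mathcal D_{K,r}\le\Delta_{K,r}$. Thus $\theta_K$ exists, and we put $\U^\circ=\U^{\theta_K}$ on $K$.

Without the term $\mathcal D_{K,r}$, this is the lifting of \cite{CWY}. The term reserves a small amount of dissipation for Section~\ref{sec:conv}.

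\subsection{Solenoidal projection with heating}
The field $\B^\circ$ is in general not divergence-free. Let $\B^{n+1}$ be its $L^2(\Omega)$ projection onto $\Vh$, and let $\Rr=\B^\circ-\B^{n+1}$. We complete the step by setting
\begin{equation}\label{eq:proj}
\rho^{n+1}=\rho^\circ,\qquad\mm^{n+1}=\mm^\circ,\qquad E^{n+1}=E^\circ-\Rr\cdot\B^{n+1}.
\end{equation}

\begin{lemma}[Local energy balance of the projection]\label{lem:proj}
Pointwise,
\begin{equation}\label{eq:projheat}
\varepsilon(\U^{n+1})=\varepsilon(\U^\circ)+\tfrac12|\Rr|^2 .
\end{equation}
Moreover, there is a single-valued function $\psi$ on the faces such that, for every cell,
\begin{equation}\label{eq:psi}
\int_K\Rr=\int_{\partial K}\psi\,\nn,\qquad\int_K\Rr\cdot\B^{n+1}=\int_{\partial K}\psi\,\B^{n+1}\cdot\nn .
\end{equation}
\end{lemma}

\begin{proof}
Expanding $|\B^\circ|^2=|\B^{n+1}+\Rr|^2$ gives \eqref{eq:projheat}.

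Among piecewise $[\Pp^k]^3$ fields, $\Vh$ is the kernel of the map that sends a field to its cellwise divergences and its normal jumps. Since $\Rr\perp\Vh$, the field $\Rr$ lies in the range of the adjoint map. Hence there are polynomials $\pi$ on the cells and $\psi$ on the faces such that
\[
\int_K\Rr\cdot\bb=-\int_K\pi\,\nabla\cdot\bb+\int_{\partial K}\psi\,\bb\cdot\nn\qquad\text{for all $K$ and }\bb\in[\Pp^k(K)]^3 .
\]
Taking $\bb$ constant, and then $\bb=\B^{n+1}|_K$, gives \eqref{eq:psi}.
\end{proof}

\begin{theorem}[Conservation, positivity and multi-entropy stability]\label{thm:main}
Let the states $\U^{n-\ell}$ be admissible, and assume \eqref{eq:cfl}. Then $\U^{n+1}$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item It is admissible. That is, $\nabla\cdot\B^{n+1}=0$ in $\mathcal D'(\Omega)$, and density and pressure are positive at every node.
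\item Its cell averages satisfy
\begin{multline}\label{eq:cons}
\av{\U^{n+1}}_K=\sum_\ell a_\ell\av{\U^{n-\ell}}_K-\frac\tau{|K|}\sum_{\ell,\nu}b_\ell c_\nu\widehat\F^{\,n-\ell}_\nu\\
-\frac1{|K|}\int_{\partial K}\psi\,(0,\bm0,\nn,\B^{n+1}\cdot\nn),
\end{multline}
and each face flux takes opposite values in the two adjacent cells.
\item For every cell and every $1\le r\le M$,
\begin{equation}\label{eq:strong}
\mathcal S_{K,r}(\U^{n+1})\le\sum_\ell a_\ell\mathcal S_{K,r}(\U^{n-\ell})-\frac\tau{|K|}\sum_{\ell,\nu}b_\ell c_\nu\widehat q^{\,n-\ell}_{\nu,r}-\mathcal D_{K,r}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:weak}, $\U^\circ$ is well defined. It has nodal values in $\G$ and cell averages $\W_K$, and it satisfies \eqref{eq:scale}. By construction, $\B^{n+1}\in\Vh$ and $E^{n+1}$ has degree at most $2k$. Applying \eqref{eq:heat} and \eqref{eq:projheat} at each node proves (i) and (iii). Statement (ii) follows from \eqref{eq:W}, \eqref{eq:proj}, \eqref{eq:psi} and the continuity of $\B^{n+1}\cdot\nn$.
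\end{proof}

\begin{remark}[Comparison with the classical projection]
If $E$ is kept fixed during the projection, $\varepsilon$ changes by $\Rr\cdot\B^{n+1}+\frac12|\Rr|^2$. The first term has no sign and can exceed $\varepsilon$ in a strongly magnetized plasma. By Lemma~\ref{lem:proj}, this term is a divergence and can be moved into the energy flux. The projection is a hybridized mixed Poisson problem whose matrix does not depend on time. Theorem~\ref{thm:main} also allows $\tau$, $\alpha$ and the multistep coefficients to change from step to step.
\end{remark}

\subsection{Accuracy of the lifting}
In this subsection and in Section~\ref{sec:conv}, the multistep coefficients, $\alpha$ and $\tau/h$ are fixed, and \eqref{eq:cfl} is assumed. Following \cite{CWY}, define
\begin{align*}
\Hr(\U|\W)&=\eta(\U)-\eta(\W)-\V(\W)\cdot(\U-\W),\\
\Qr_{\nn}(\U|\W)&=q_{\nn}(\U)-q_{\nn}(\W)-\V(\W)\cdot[\F_{\nn}(\U)-\F_{\nn}(\W)]-\phi(\W)[B_{\nn}(\U)-B_{\nn}(\W)].
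\end{align*}
By \eqref{eq:compat}, both functions vanish to second order at $\U=\W$.

\begin{theorem}[One-step accuracy]\label{thm:acc}
Let $k\ge1$, and let the multistep method have order at least $2k$. Let $\uu$ be a smooth solution of \eqref{eq:mhd} with values in a compact subset of $\G$. Suppose that $\|\U^{n-\ell}-\uu(t^{n-\ell})\|_{L^\infty}\le C_0h^{k+1}$ for $0\le\ell<N$. Then, for small $h$,
\[
\|\U^\circ-\U^\star\|_{L^\infty}+\|\U^{n+1}-\uu(t^{n+1})\|\le Ch^{k+1}.
\]
\end{theorem}

\begin{proof}
\emph{The candidate.} The flux values in \eqref{eq:cand} lie within $Ch^{k+1}$ of the spatial Taylor polynomial of $\F(\uu)$ of degree $k$. For this polynomial the quadratures are exact. Integration by parts and the order conditions therefore give
\begin{equation}\label{eq:candacc}
\|\U^\star-\uu(t^{n+1})\|_{L^\infty}\le Ch^{k+1}.
\end{equation}
Fix $K$, write $\W=\W_K$, and let $A=\|\U^\star-\W\|_{L^\infty(K)}\le Ch$. The positivity constraints are inactive for small $h$. We must show that $(1-\theta_K)A\le Ch^{k+1}$, so we may assume $A\ge h^{k+1}$.

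\emph{Derivatives of the solution.} On $K\times[t^{n-N+1},t^{n+1}]$, the space--time derivatives satisfy
\begin{equation}\label{eq:der}
|\uu-\W|+\sum_{j=1}^kh^j|D^j\uu|\le CA .
\end{equation}
For spatial derivatives at time $t^{n+1}$, this follows from \eqref{eq:candacc}, Taylor's formula and the equivalence of norms on $\Pp^k$. By \eqref{eq:mhd}, every mixed derivative of order $j$ is a sum of products of spatial derivatives of total order $j$, with bounded coefficients. This gives \eqref{eq:der} at $t^{n+1}$, and Taylor's formula in time extends it to the whole interval.

\emph{The entropy defect.} Fix $r$. Let $\Psi(\theta)$ be the cell quadrature of $\Hr(\U^\theta|\W)$, so that $\Psi(\theta)=\mathcal S_K(\U^\theta)-\eta(\W)$. By \eqref{eq:W} and \eqref{eq:gauss}, $\Delta_K$ equals the right side of \eqref{eq:budget} with $(\eta,q)$ replaced by $(\Hr(\cdot|\W),\Qr(\cdot|\W))$. Thus $\Psi(1)-\Delta_K$ is the residual of the discrete balance law for this pair.

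By \eqref{eq:der}, the gradients of $\Hr$ and $\Qr$ are $O(A)$ at all states involved. Replacing the numerical values by those of $\uu$ therefore changes the residual by $O(Ah^{k+1})$. Since $\uu$ is smooth and solenoidal,
\[
\partial_t\Hr(\uu|\W)+\nabla\cdot\Qr(\uu|\W)=0 .
\]
The space--time Taylor polynomials of degree $2k$ of these functions satisfy the same equation. Their residual is zero, because the quadratures and the multistep method are exact for them.

It remains to bound the Taylor remainders. Every term in a derivative of order $2k+1$ contains either a factor $O(|\uu-\W|)$, or at least two derivatives of $\uu$, one of which has order $j\le k$. By \eqref{eq:der}, the remainders are $O(Ah^{k+1})$ in both cases. Hence
\[
|\Psi(1)-\Delta_K|\le CAh^{k+1}.
\]

\emph{The scaling factor.} The cell rule is exact on $\Pp^{2k}$, so $cA^2\le\Psi(1)\le CA^2$. Consequently $\Delta_K\le CA^2$ and $\mathcal D_K\le CA^{2k+2}\le CAh^{k+1}$. Convexity gives $\Psi(\theta)\le\theta\Psi(1)$. Therefore \eqref{eq:scale} holds if $(1-\theta)cA^2\ge CAh^{k+1}$, and it always holds at $\theta=0$. This proves $(1-\theta_K)A\le Ch^{k+1}$.

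\emph{The projection.} Let $\B$ be the field of $\uu(t^{n+1})$. Since $I_h\B\in\Vh$, we have $\|\Rr\|\le\|\B^\circ-I_h\B\|\le Ch^{k+1}$. By an inverse inequality, $\B^{n+1}$ is uniformly bounded. The result now follows from \eqref{eq:proj}.
\end{proof}

\section{Consistency and convergence}\label{sec:conv}

The flux $\psi$ depends on the whole solution, so the classical Lax--Wendroff argument \cite{LW} does not apply directly. We show that this flux is negligible because the physical induction flux is antisymmetric.

Assume that the multistep method is consistent, so that $b:=\sum b_\ell=\sum(\ell+1)a_\ell>0$. Assume also that
\begin{equation}\label{eq:H}
\text{all nodal values up to time $T$ lie in a fixed compact convex set }\Kc\subset\G .
\end{equation}
Let the initial datum $\U_{\rm in}$ take values in $\Kc$. Put $\overline\U_h=\overline\U{}^n$ on $[t^n,t^{n+1})$, and
\[
\mathfrak e_h=h^{1/(2k+2)}+\max_{0\le\ell<N}\big(\|\U^\ell-\U_{\rm in}\|+\|\overline\U{}^\ell-\U_{\rm in}\|\big).
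\]
Let $o^n$ be the piecewise constant function whose value on $K$ is the diameter of the set of stencil states of $K$ in the step from $t^n$ to $t^{n+1}$. Sums over $n$ run over the steps with $t^{n+1}\le T$.

\subsection{Oscillation and flux estimates}

\begin{lemma}[Oscillation bound]\label{lem:osc}
We have $\sum_n\tau\|o^n\|\le Ch^{1/(2k+2)}$.
\end{lemma}

\begin{proof}
The weights in \eqref{eq:weights} are bounded below, and $\eta_1$ is uniformly convex on $\Kc$. Hence $\Delta_{K,1}\ge J/3\ge c(o^n)^2$, and $\mathcal D_{K,1}\ge c(o^n)^{2k+2}$. Multiply \eqref{eq:strong} by $|K|$ and sum over $K$ and $n$. The fluxes cancel, and the entropies telescope up to a bounded number of bounded terms. Thus $\sum_n\int(o^n)^{2k+2}\le C$, and H\"older's inequality gives the claim.
\end{proof}

\begin{lemma}[Weak form of the fluxes]\label{lem:flux}
If $b_\ell>0$ and $\varphi\in H^1(\Omega)$, then
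\begin{equation}\label{eq:fluxest}
\Big|\sum_K\av\varphi_K\sum_\nu c_\nu\widehat\F^{\,n-\ell}_\nu+\int\F_{\nabla\varphi}(\overline\U{}^{n-\ell})\Big|\le C\|o^n\|\,\|\nabla\varphi\| ,
\end{equation}
and the same holds for $\widehat q_r$ and $q_r$. If $\varphi\in C^1(\Omega)$, then
\begin{equation}\label{eq:projest}
\Big|\int\overline\varphi\,\Rr\Big|+\Big|\int\overline\varphi\,\Rr\cdot\B^{n+1}\Big|\le Ch\|o^n\|\,\|\varphi\|_{C^1}.
\end{equation}
\end{lemma}

\begin{proof}
By antisymmetry of the fluxes, we may replace $\av\varphi_K$ by $\av\varphi_K-\av\varphi_e$ on each face $e$ of $K$. Then \eqref{eq:fluxest} follows from $\widehat\F_\nu=\F_{\nn_\nu}(\av\U_K)+O(o^n)$ and the relations
\[
\sum_e|e|(\av\varphi_K-\av\varphi_e)\nn=-\int_K\nabla\varphi,\qquad|e|\,|\av\varphi_K-\av\varphi_e|\le C\int_K|\nabla\varphi| .
\]

For \eqref{eq:projest}, let $\Z=\B^\circ-\sum_\ell a_\ell\B^{n-\ell}$. The bracket in \eqref{eq:cand} vanishes for constant data, so it is $O(o^n/h)$. The scaling changes $\B^\star$ by at most its oscillation. Hence $|\Z|\le Co^n$. Since $\sum_\ell a_\ell\B^{n-\ell}\in\Vh$, we obtain
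\[
\|\Rr\|\le\|\Z\|\le C\|o^n\| .
\]

Let $z\in H^2(\Omega)$. Both $\B^{n+1}$ and the fields $\B^{n-\ell}$ are orthogonal to $\nabla z$, so
\[
\int\Rr\cdot\nabla z=\int\Z\cdot\nabla z=\int\Z\cdot\overline{\nabla z}+O(h\|o^n\|\,\|z\|_{H^2}).
\]
The cell averages of $\Z$ are given by the flux terms in \eqref{eq:W}. Apply \eqref{eq:fluxest} to the $i$th magnetic component with $\varphi=\partial_iz$, and sum over $i$. The leading term is the integral of $\sum_{i,j}(v_jB_i-B_jv_i)\partial_i\partial_jz$, which is zero. Therefore
\begin{equation}\label{eq:grad}
\Big|\int\Rr\cdot\nabla z\Big|\le Ch\|o^n\|\,\|z\|_{H^2}.
\end{equation}

Now let $\bb$ be a coordinate vector or $\B^{n+1}$. In both cases $\bb\in\Vh$ is uniformly bounded, and $\|I_h(\varphi\bb)-\overline\varphi\bb\|\le Ch\|\varphi\|_{C^1}$. Solve
\[
\Delta z=\nabla\cdot(\varphi\bb)=\nabla\varphi\cdot\bb,\qquad\|z\|_{H^2}\le C\|\varphi\|_{C^1}.
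\]
Then $I_h(\varphi\bb-\nabla z)$ belongs to $\Vh$ and is orthogonal to $\Rr$. It follows that
\[
\int\overline\varphi\,\Rr\cdot\bb=\int\Rr\cdot\nabla z+\int\Rr\cdot(I_h\nabla z-\nabla z)+O(h\|\Rr\|\,\|\varphi\|_{C^1}).
\]
Estimate \eqref{eq:grad} and the interpolation bound prove \eqref{eq:projest}.
\end{proof}

\subsection{Limits of the scheme}

\begin{theorem}[Consistency and convergence]\label{thm:conv}
Assume \eqref{eq:H}. For every $\varphi\in C^2([0,\infty)\times\Omega)$ that vanishes for $t\ge T$,
\begin{equation}\label{eq:weak}
\Big|\iint\big[\overline\U_h\partial_t\varphi+\F_{\nabla\varphi}(\overline\U_h)\big]+\int\U_{\rm in}\varphi(0)\Big|\le C\mathfrak e_h\|\varphi\|_{C^2}.
\end{equation}
If also $\varphi\ge0$, then for $1\le r\le M$
\begin{equation}\label{eq:weakent}
\iint\big[\eta_r(\overline\U_h)\partial_t\varphi+q_{r,\nabla\varphi}(\overline\U_h)\big]+\int\eta_r(\U_{\rm in})\varphi(0)\ge-C\mathfrak e_h\|\varphi\|_{C^2}.
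\end{equation}
In particular, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $\mathfrak e_h\to0$ and $\overline\U_h\to\U$ almost everywhere, then $\U$ is a weak solution of \eqref{eq:mhd} that satisfies all $M$ entropy inequalities.
\item If \eqref{eq:mhd} has a solution $\uu\in C^2([0,T]\times\Omega;\Kc)$ with $\uu(0)=\U_{\rm in}$, then for each $T'<T$
\[
\int_0^{T'}\|\overline\U_h-\uu\|^2\,dt\le C\mathfrak e_h .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Consistency.} Multiply \eqref{eq:cons} by $\int_K\varphi(t^{n+1})$ and sum over $K$ and $n\ge N-1$. After summation by parts in time, the coefficient of $\overline\U{}^j$ for $j\ge N$ is
\[
\varphi(t^j)-\sum_\ell a_\ell\varphi(t^{j+\ell+1})=-b\tau\,\partial_t\varphi(t^j)+O(\tau^2).
\]
Each $a_\ell$ multiplies $\ell+1$ starting values, so these values contribute $-b\int\U_{\rm in}\varphi(0)+O(\mathfrak e_h)$. By Lemmas~\ref{lem:osc} and~\ref{lem:flux}, the Lax--Friedrichs fluxes contribute $-b\iint\F_{\nabla\varphi}(\overline\U_h)+O(\mathfrak e_h)$. By the same lemmas and \eqref{eq:psi}, the $\psi$ terms contribute $O(\mathfrak e_h)$. This proves \eqref{eq:weak}.

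The same computation applied to \eqref{eq:strong} proves \eqref{eq:weakent}. Here we use
\[
\mathcal S_{K,r}(\U^{n-\ell})=\eta_r(\av{\U^{n-\ell}}_K)+O(o^n)\qquad\text{when }a_\ell>0,
\]
and an inverse inequality for the starting values. Finally, for $\zeta\in C^2(\Omega)$,
\begin{equation}\label{eq:divweak}
\int\overline\B{}^n\cdot\nabla\zeta=\int\B^n\cdot(\overline{\nabla\zeta}-\nabla\zeta)=O(h).
\end{equation}
Dominated convergence now gives (i).

\emph{Classical solutions.} We use the relative entropy method \cite{Dafermos} with $\eta=\eta_1$. Let $\V=\V(\uu)$ and $\Y=\overline\U_h-\uu$, and let $\Y_B$ be the magnetic part of $\Y$. Differentiating \eqref{eq:compat} shows that the bilinear form
\[
(\Z,\Y)\mapsto D^2\eta[\Z,D\F_i\Y]+D\phi[\Z]\,Y_{B,i}
\]
is symmetric for each coordinate direction $i$. Take $\Z=\partial_i\uu$, sum over $i$, and use \eqref{eq:mhd}. This gives
\begin{equation}\label{eq:sym}
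-\partial_t\V\cdot\Y=\sum_i\partial_i\V\cdot D\F_i(\uu)\Y+\nabla\phi(\uu)\cdot\Y_B .
\end{equation}

Let $\chi=e^{-Lt}(T-t)_+^3$. Use $\chi$ in \eqref{eq:weakent} and the components of $\chi\V$ in \eqref{eq:weak}, and subtract the corresponding identities for $\uu$. We obtain
\[
-\iint\chi'\,\Hr(\overline\U_h|\uu)\le C\mathfrak e_h-\iint\chi\Big[\partial_t\V\cdot\Y+\sum_i\partial_i\V\cdot\big(\F_i(\overline\U_h)-\F_i(\uu)\big)\Big].
\]
By \eqref{eq:sym} and \eqref{eq:divweak}, the right side is at most $C\mathfrak e_h+C_1\iint\chi\,\Hr(\overline\U_h|\uu)$, where $C_1$ does not depend on $L$. For $L=C_1$ we have $-\chi'-C_1\chi=3e^{-Lt}(T-t)_+^2$. Since $\Hr\ge c|\Y|^2$, statement (ii) follows.
\end{proof}

\section{An explicit scheme with a bounded stencil}\label{sec:local}

We now take $k=0$ and remove the linear solve. Let $\U$ be an admissible piecewise constant state, and let $\mathcal N(K)$ be the set of cells that share a vertex with $K$, including $K$. Define
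\begin{gather*}
\underline\rho_K=\min_{L\in\mathcal N(K)}\rho_L,\qquad 
\mathfrak a_K=\max_{L\in\mathcal N(K)}|\vv_L|+\underline\rho_K^{-1/2}\max_{L\in\mathcal N(K)}|\B_L|,\\
O_K^2=\max_{L\in\mathcal N(K)}\big(\underline\rho_K|\vv_L-\vv_K|^2+|\B_L-\B_K|^2\big).
\end{gather*}
In this section, constants depend only on $\varrho$. The update is the average of a magnetic step, a mixing step and a hydrodynamic step.

\subsection{The magnetic step}
Let $\F_h$ and $\B_h$ be the continuous piecewise linear functions whose value at a vertex is the arithmetic mean of $\F^{\rm m}(\U_L)$ and $\B_L$, respectively, over the cells $L$ containing that vertex. Let $(\vv\cdot\B)_e$ be the mean of the values of $\vv\cdot\B$ on the two sides of a face $e$. Set
\[
\widehat\F{}^{\rm m}_e=\av{\F_{h,\nn}}_e-(\vv\cdot\B)_e\av{(\B_h-\B)\cdot\nn}_e\,(0,\bm0,\bm0,1),\qquad
\U^{\rm m}_K=\U_K-\frac{3\tau}{|K|}\sum_e|e|\widehat\F{}^{\rm m}_e .
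\]

\begin{lemma}[Loss of internal energy]\label{lem:mag}
The state $\U^{\rm m}$ has density $\rho$ and magnetic field in $\Vh$. If $\tau\mathfrak a_K\le h$, then
\[
\varepsilon(\U^{\rm m}_K)\ge\varepsilon(\U_K)-C\frac{\tau\mathfrak a_K}h\,O_K^2 .
\]
\end{lemma}

\begin{proof}
The density flux is zero. The increment of $\B$ is the divergence of a continuous, piecewise linear, antisymmetric matrix field, so it belongs to $\Vh$.

Take $(\vv_*,\B_*)=(\vv_K,\B_K)$ in \eqref{eq:Phi}. Then
\[
\varepsilon(\U^{\rm m}_K)=\varepsilon(\U_K)-\frac{3\tau}{|K|}\sum_e|e|\,D\Phi_*[\widehat\F{}^{\rm m}_e]-\frac{|\mm^{\rm m}_K-\mm_K|^2}{2\rho_K}-\frac{|\B^{\rm m}_K-\B_K|^2}2 .
\]
The last two terms are $O((\tau\mathfrak a_K/h)^2O_K^2)$, as one sees by subtracting $\F^{\rm m}_{\nn}(\U_K)$ from each face flux. By \eqref{eq:magid} and \eqref{eq:Rbound},
\begin{multline*}
D\Phi_*[\widehat\F{}^{\rm m}_e]=-\tfrac12|\B_K|^2\,\vv_K\cdot\nn+(\vv_K\cdot\B_K)\,\B_K\cdot\nn\\
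+\big[\vv_K\cdot\B_K-(\vv\cdot\B)_e\big]\av{(\B_h-\B)\cdot\nn}_e+O(\mathfrak a_KO_K^2).
\end{multline*}
The first two terms vanish after multiplication by $|e|$ and summation over the faces. The third is $O(\mathfrak a_KO_K^2)$.
\end{proof}

\subsection{The mixing step}
Fix an even smooth function $g$, supported in the unit ball and positive on the closed ball of radius $1/2$, with $\int g^2=1$. For $R\ge4$, put
\[
G(\xx)=(Rh)^{-3}g^2\big(\xx/(Rh)\big),\qquad\widetilde\B=G*\B .
\]
For a face $e$ of $K$ with centroid $\xx_e$, and for $L\in\mathcal N(K)$, let
\[
\bm\sigma_{K,e}=\int_e(\xx-\xx_e)\,\widetilde\B\cdot\nn,\qquad
\kappa_{KL}=c_0\frac{h^3}{|K|}\min\{\rho_K,\rho_L\}.
\]
The constant $c_0>0$ is chosen so that $\sum_L\kappa_{KL}\le\rho_K/2$. Define $\U^{\rm d}$ by $\rho^{\rm d}=\rho$, $\B^{\rm d}=I_h\widetilde\B$, and
\begin{align*}
\mm^{\rm d}_K&=\mm_K+\sum_L\kappa_{KL}(\vv_L-\vv_K),\\
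E^{\rm d}_K&=E_K+\sum_L\frac{\kappa_{KL}}2\big(|\vv_L|^2-|\vv_K|^2\big)+\frac12\av{G*|\B|^2-|\B|^2}_K-\frac1{|K|}\sum_e\bm\sigma_{K,e}\cdot\av{\widetilde\B}_e .
\end{align*}
The field $\widetilde\B$ is divergence-free, so $\B^{\rm d}\in\Vh$. Moreover, $\int_K\widetilde\B=\int_{\partial K}\xx\,(\widetilde\B\cdot\nn)$. The same identity holds for $\B^{\rm d}$, whose normal component on $e$ is $\av{\widetilde\B\cdot\nn}_e$. Subtracting gives
\begin{equation}\label{eq:Bd}
\B^{\rm d}_K=\bb_K-\bm d_K,\qquad\bb_K:=\av{\widetilde\B}_K,\qquad\bm d_K:=\frac1{|K|}\sum_e\bm\sigma_{K,e}.
\end{equation}

\begin{lemma}[Heating by solenoidal mixing]\label{lem:mix}
There is a number $R$, depending only on $\varrho$, such that $\varepsilon(\U^{\rm d}_K)\ge\varepsilon(\U_K)+cO_K^2$ in every cell.
\end{lemma}

\begin{proof}
The kinetic and magnetic contributions to $\varepsilon(\U_K^{\rm d})-\varepsilon(\U_K)$ are additive. By the Cauchy--Schwarz inequality, the kinetic one satisfies
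\[
\frac12\sum_L\kappa_{KL}|\vv_L-\vv_K|^2-\frac1{2\rho_K}\Big|\sum_L\kappa_{KL}(\vv_L-\vv_K)\Big|^2\ge\frac14\sum_L\kappa_{KL}|\vv_L-\vv_K|^2 .
\]
By \eqref{eq:Bd}, the magnetic one equals
\begin{equation}\label{eq:magheat}
\frac12\mathcal V_K-\frac1{|K|}\sum_e\bm\sigma_{K,e}\cdot(\av{\widetilde\B}_e-\bb_K)-\frac12|\bm d_K|^2,
\qquad\mathcal V_K:=\av{G*|\B-\bb_K|^2}_K .
\end{equation}
The integral defining $\bm\sigma_{K,e}$ is unchanged if $\widetilde\B$ is replaced by $\widetilde\B-\bb_K$. The trace and Poincar\'e inequalities on $K$ therefore bound the last two terms of \eqref{eq:magheat} by $Ch^2\av{|\nabla\widetilde\B|^2}_K$.

Since $\nabla\widetilde\B=\nabla G*(\B-\bb_K)$, the Cauchy--Schwarz inequality gives the pointwise bound
\[
|\nabla\widetilde\B|^2\le4(Rh)^{-2}\Big(\int|\nabla g|^2\Big)\,G*|\B-\bb_K|^2 .
\]
Thus \eqref{eq:magheat} is at least $(\frac12-CR^{-2})\mathcal V_K$, with $C$ independent of $R$. Fix $R$ so large that this is at least $\frac14\mathcal V_K$.

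Finally, $G(\xx-\bm y)\ge ch^{-3}$ for $\xx\in K$ and $\bm y\in L\in\mathcal N(K)$. Hence $\mathcal V_K\ge c\max_L|\B_L-\bb_K|^2\ge c'\max_L|\B_L-\B_K|^2$. Adding the kinetic contribution proves the lemma.
\end{proof}

\subsection{The complete update}
Advance $\ww=\ww(\U)$ by one Lax--Friedrichs step of length $3\tau$, with the fluxes \eqref{eq:LF} evaluated at $\ww$ and denoted by $\widehat\F{}^{\rm h}_e$ and $\widehat q_e$. Let $\U^{\rm h}$ be the sum of the result and $(0,\bm0,\B,\frac12|\B|^2)$. Set
\[
\U^{\rm new}=\tfrac13\big(\U^{\rm h}+\U^{\rm m}+\U^{\rm d}\big).
\]

\begin{theorem}[A local conservative scheme]\label{thm:local}
There is $c_*>0$, depending only on $\varrho$, with the following property. Suppose that in every cell
\[
\alpha\ge\mathfrak s(\{\ww_L:L\in\mathcal N(K)\}),\qquad\tau\max\{\alpha,\mathfrak a_K\}\le c_*h .
\]
Then $\U^{\rm new}$ is admissible, and for every Harten pair
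\[
\eta(\U_K^{\rm new})\le\eta(\U_K)-\frac\tau{|K|}\sum_e|e|\,\widehat q_e .
\]
Moreover, the update has the conservation form
\[
|K|(\U^{\rm new}_K-\U_K)=-\tau\sum_e|e|\big(\widehat\F{}^{\rm h}_e+\widehat\F{}^{\rm m}_e\big)+\sum_L\bm X_{KL},\qquad\bm X_{KL}=-\bm X_{LK}.
\]
The face flux is antisymmetric and consistent with $\F_{\nn}$, and the exchanges $\bm X_{KL}$ vanish for constant data. For given $\alpha$ and $\tau$, the value $\U^{\rm new}_K$ depends only on cells within distance $Rh$ of $K$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:weak} to $\ww$, with $k=0$ and the forward Euler method. For small $c_*$, it gives $\U^{\rm h}_K\in\G$ and
\[
\eta(\U^{\rm h}_K)\le\eta(\U_K)-\frac{3\tau}{|K|}\sum_e|e|\widehat q_e .
\]
The state $\Z_K=\frac12(\U^{\rm m}_K+\U^{\rm d}_K)$ has density $\rho_K$, and $\varepsilon$ is concave on $\{\rho>0\}$. For small $c_*$, Lemmas~\ref{lem:mag} and~\ref{lem:mix} therefore give $\varepsilon(\Z_K)\ge\varepsilon(\U_K)$. By \eqref{eq:heat}, $\Z_K\in\G$ and $\eta(\Z_K)\le\eta(\U_K)$. Since $\U^{\rm new}=\frac13\U^{\rm h}+\frac23\Z$, convexity proves positivity and the entropy inequality. All three magnetic fields lie in $\Vh$, and so does their mean.

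The numbers $|K|\kappa_{KL}$ and $g_{KL}=\int_K\int_LG(\xx-\bm y)\,d\bm y\,d\xx$ are symmetric in $K$ and $L$. For piecewise constant $P$, we have
\[
|K|\av{G*P-P}_K=\sum_Lg_{KL}(P_L-P_K).
\]
The vector $\bm\sigma_{K,e}$ changes sign with the orientation of $e$ and vanishes for constant $\B$. Together with \eqref{eq:Bd}, these facts express $\frac13|K|(\U^{\rm d}_K-\U_K)$ as a sum of exchanges $\bm X_{KL}$ with the stated properties. Consistency of the face flux and the stencil bound follow from the definitions.
\end{proof}

\section{Conclusions}\label{sec:end}

Conservation, the divergence constraint, positivity and fully discrete entropy stability are compatible for ideal MHD on unstructured three-dimensional meshes. The W2S lifting converts a cell-average inequality into admissibility and entropy bounds for the cell polynomial. The magnetic field can then be made solenoidal without losing these bounds, because the change in magnetic energy is a flux plus a nonnegative amount of heat. An orthogonal projection gives this balance at every order, and mollification over a fixed number of cells gives it explicitly for piecewise constants.

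We do not obtain a scheme that has all four properties, high order and a bounded stencil at the same time. Physical boundary conditions and a global high-order error estimate with the limiter active also remain open.

\begin{thebibliography}{99}\small
\bibitem{BS} D.~S. Balsara and D.~S. Spicer, J. Comput. Phys. 149 (1999), 270--292.
\bibitem{BBF} D. Boffi, F. Brezzi and M. Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.
\bibitem{BB} J.~U. Brackbill and D.~C. Barnes, J. Comput. Phys. 35 (1980), 426--430.
\bibitem{CWY} H. Cao, K. Wu and C. Yuan, \emph{Fully discrete multi-entropy stability of high-order schemes for compressible MHD: a weak-to-strong framework}, arXiv preprint, September 2026.
\bibitem{CK} P. Chandrashekar and C. Klingenberg, SIAM J. Numer. Anal. 54 (2016), 1313--1340.
\bibitem{CW} S.~H. Christiansen and R. Winther, Math. Comp. 77 (2008), 813--829.
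\bibitem{CLS} B. Cockburn, F. Li and C.-W. Shu, J. Comput. Phys. 194 (2004), 588--610.
\bibitem{Dafermos} C.~M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{DNT} T.~A. Dao, M. Nazarov and I. Tomas, J. Comput. Phys. 508 (2024), 113009.
\bibitem{Derigs} D. Derigs, A.~R. Winters, G.~J. Gassner, S. Walch and M. Bohm, J. Comput. Phys. 364 (2018), 420--467.
\bibitem{EH} C.~R. Evans and J.~F. Hawley, Astrophys. J. 332 (1988), 659--677.
\bibitem{FMR} F.~G. Fuchs, S. Mishra and N.~H. Risebro, J. Comput. Phys. 228 (2009), 641--660.
\bibitem{Godunov} S.~K. Godunov, Numer. Methods Mech. Contin. Medium 1 (1972), 26--34.
\bibitem{GP} J.-L. Guermond and B. Popov, SIAM J. Numer. Anal. 54 (2016), 2466--2489.
\bibitem{HLL} A. Harten, P.~D. Lax and B. van Leer, SIAM Rev. 25 (1983), 35--61.
\bibitem{HLLM} A. Harten, P.~D. Lax, C.~D. Levermore and W.~J. Morokoff, SIAM J. Numer. Anal. 35 (1998), 2117--2127.
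\bibitem{LW} P.~D. Lax and B. Wendroff, Comm. Pure Appl. Math. 13 (1960), 217--237.
\bibitem{LSZ} Y. Liu, C.-W. Shu and M. Zhang, J. Comput. Phys. 354 (2018), 163--178.
\bibitem{LGJS} Y. Liu, W. Guo, Y. Jiang and Z. Sun, arXiv:2603.27478.
\bibitem{LGJZ} Y. Liu, W. Guo, Y. Jiang and M. Zhang, \emph{A globally divergence-free entropy stable nodal DG method for conservative ideal MHD equations}, 2025.
\bibitem{LJZ} Y. Liu, Y. Jiang and M. Zhang, arXiv:2610.30535.
\bibitem{NK} A. N\'emeth and D.~I. Ketcheson, \emph{Existence and optimality of strong stability preserving linear multistep methods: a duality-based approach}, arXiv preprint, 2015.
\bibitem{PW} D. Pang and K. Wu, \emph{Provably positivity-preserving constrained transport scheme for 2D and 3D ideal magnetohydrodynamics}, 2025.
\bibitem{Powell} K.~G. Powell, P.~L. Roe, T.~J. Linde, T.~I. Gombosi and D.~L. De Zeeuw, J. Comput. Phys. 154 (1999), 284--309.
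\bibitem{Sun} Z. Sun, arXiv:2610.18837.
\bibitem{Toth} G. T\'oth, J. Comput. Phys. 161 (2000), 605--652.
\bibitem{Wu18} K. Wu, SIAM J. Numer. Anal. 56 (2018), 2124--2147.
\bibitem{EPO} K. Wu, \emph{EPO: a unified framework for entropy stability, positivity, and oscillation suppression}, arXiv:2604.00301.
\bibitem{WS19} K. Wu and C.-W. Shu, Numer. Math. 142 (2019), 995--1047.
\bibitem{YCW} R. Yan, H. Cao and K. Wu, \emph{Provably positivity-preserving, globally divergence-free central DG methods for ideal MHD system}, 2025.
\bibitem{ZS} X. Zhang and C.-W. Shu, J. Comput. Phys. 229 (2010), 8918--8934.
\end{thebibliography}

\end{document}
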